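\documentclass{article}
\usepackage{amssymb,amsmath}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\ }

\begin{document}
\baselineskip 18pt

\begin{center}
{\Large {\bf Proving that advection induces periodicity in lattices of chaotic maps}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that advection creates stable periodic evolutions in rings of diffusively coupled logistic maps, an effect previously seen in simulations. For almost every chaotic local map and all sufficiently weak diffusion $\eps$, there are at least $\eps^{-\nu}$ disjoint windows of advection, with $\nu>0$, in which a periodic orbit has all its co-moving Lyapunov exponents negative. Such orbits occur near every advection field, homogeneous or not, and the estimates are uniform over lattice sizes with a common divisor $q\ge3$. We also treat the strong diffusion $\eps=1/2$ and nonlinearities $1.75\le a\le1.9$, which include the parameters of the simulations. There we exhibit exact traveling waves that do not exist without advection. They form an attractor for a whole interval of advection strengths, in every lattice whose size is a multiple of four.

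\bigskip
\noindent PACS numbers: 05.45.Ra, 05.45.Xt, 89.75.Kd
\end{abstract}

\section*{1. Introduction}

Lattices of coupled maps are among the simplest systems in which local chaos competes with spatial transport, and they serve as models of pattern formation in many extended media~\cite{kaneko}. A recurrent observation is that the coupling may remove the chaos altogether. This is difficult to prove for the logistic map, whose critical point places it outside the theory of coupled expanding maps.

Lind, Corte-Real and Gallas~\cite{advec} added advection to the usual diffusive lattice. Their model can be written as
\begin{equation}\label{model}
x_{t+1}(j)=(1-\eps)f(x_t(j))+\frac{\eps-\gamma_j}{2}f(x_t(j+1))
+\frac{\eps+\gamma_j}{2}f(x_t(j-1)),
\end{equation}
where $f(x)=1-ax^2$ with $0<a\le2$, the site index $j$ is taken modulo $L$, $\eps\in[0,1]$ is the diffusion, and $\gamma_j\in[-\eps,\eps]$ is the advection field. The cube $[-1,1]^L$ is invariant and is our phase space. The field is {\it homogeneous} if $\gamma_j\equiv\gamma$. The value $\gamma=0$ gives pure diffusion and $\gamma=\pm\eps$ gives one-way coupling.

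In such lattices a perturbation may decay at each site and still grow as it travels. This is detected by the co-moving Lyapunov exponents~\cite{deissler}, the growth rates of products of Jacobians restricted to a block of sites moving with constant velocity. An evolution is {\it absolutely stable} if all these exponents are negative.

Lind and Gallas~\cite{source} computed them for $a=1.9$, $\eps=0.5$ and $L=100$. They found two narrow ranges of $\gamma$ in which a chaotic evolution becomes periodic and absolutely stable. They also found that random advection fields break up traveling waves. Later simulations showed that coupling replicates periodic windows of the local map~\cite{hallier}, and that chaos mostly survives a nonlinear convective coupling~\cite{raj}.

The closest analytical results concern symmetric coupling. Traveling waves have been built perturbatively from cycles of the local map~\cite{sotelo}. Weak coupling is known to stabilize many cycles at the accumulation point of period doubling, where the Lyapunov exponent of the local map vanishes~\cite{carvalho}. Stable stationary states exist in arbitrarily large rings of Lorenz oscillators~\cite{josic}. Lambert and Lima~\cite{lambert} noticed that the diffusive logistic lattice has exact sinusoidal solutions when the coupling annihilates their second harmonic. We know of no proof that advection produces periodic windows when the local map is chaotic.

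Here we give such a proof, and show that the windows are abundant. In Section 2 we take the diffusion used in Ref.~\cite{source}, and prove that strong homogeneous advection creates stable waves in arbitrarily large lattices. Section 3 contains the main result: for almost every chaotic $a$ and weak diffusion, absolutely stable periodic orbits occur near every advection field. Section 4 collects the conclusions and what remains open.

\section*{2. Turning synchronized chaos into stable waves}

In this Section the advection is homogeneous, $\eps=1/2$, and $L$ is a multiple of four. The coupling multiplies the mode $e^{\I kj}$ by
\begin{equation}\label{symbol}
1-\eps+\eps\cos k-\I\gamma\sin k .
\end{equation}
For $\eps=1/2$ it annihilates $(-1)^j$, whatever the value of $\gamma$, so the reduction of Ref.~\cite{lambert} survives advection. After one step, any pattern of spatial period four has the form $x(j)=m+2\,\mathrm{Re}(z\,\I^j)$, and it then evolves by
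\begin{equation}\label{reduced}
m'=1-a(m^2+2|z|^2),\qquad z'=-2a\left(\tfrac12-\I\gamma\right)mz .
\end{equation}
Put
\[
\alpha=\left(\tfrac14+\gamma^2\right)^{-1/2},\qquad
\rho^2=2a-\alpha-\tfrac12\alpha^2,\qquad \omega=\pi-\arctan2\gamma .
\]
If $\rho^2>0$, the map induced on $(m,|z|)$ fixes the point $2am=\alpha$, $2a|z|=\rho$. This gives a circle of exact solutions, labeled by the phase $\phi$:
\begin{equation}\label{wave}
x_t(j)=\frac{1}{2a}\Big[\alpha+2\rho\cos\Big(\frac{\pi j}{2}+\omega t+\phi\Big)\Big].
\end{equation}
They are periodic in time for the dense set of $\gamma$ with $\omega/\pi$ rational, and quasiperiodic otherwise. They do not exist for $\gamma=0$, where $\rho^2=2a-4$.

\medskip\noindent{\bf Theorem 1.} {\it Let $\eps=1/2$ and $1.75\le a\le1.9$, and let $L$ be a multiple of four.

(a) For $|\gamma|\le0.08$, every pattern of spatial period four synchronizes exponentially fast. Hence, if all cycles of $f$ are repelling, no periodic orbit of spatial period four is stable, and the lattice with $L=4$ has no stable periodic orbit at all.

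(b) There is $\gamma_0<1/2$, independent of $L$, such that for $\gamma_0<|\gamma|<1/2$ every pattern close enough to the circle (\ref{wave}) converges exponentially to one of these waves. The Lyapunov exponent of the phase is zero and all the others are negative. For $L=4$ one may take $\gamma_0=(\frac{3}{4a}-\frac14)^{1/2}$.}

\step{Proof of (a).} We use a Lyapunov function, as was done for small diffusive rings in Ref.~\cite{lin}. Put $y=2|z|^2$. From $|x(j)|\le1$ we get $\sqrt y\le1-|m|$. Therefore $y(2m^2+y-1)$ is nonpositive for $|m|\le2/3$, and otherwise it is at most
\[
|m|(3|m|-2)(1-|m|)^2\le\tfrac{4}{243}|m|\le\tfrac{2}{81}m^2 .
\]
Since $2/a-1-2/81>0.027$, Eq.~(\ref{reduced}) gives
\begin{eqnarray*}
1-m'^2&=&a^2\left[(2/a-1)(m^2+y)+m^2(1-m^2)-y(2m^2+y-1)\right]\\
&\ge&1.027\,a^2m^2(1-m^2).
\end{eqnarray*}
On the other hand, $y'=(1+4\gamma^2)a^2m^2y\le1.0256\,a^2m^2y$. As long as $y\ne0$, the quantity $y/(1-m^2)$ thus decreases geometrically, and it bounds $y$. In particular, periodic orbits of spatial period four are uniform in space, so they are cycles of $f$. \hfill$\Box$

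\step{Proof of (b).} By reflection we may take $\gamma>0$.

\step{Perturbations of period four.} At its fixed point, the map induced on $(m,|z|)$ has the Jacobian
\[
\begin{pmatrix}-\alpha&-2\rho\\ \rho/\alpha&1\end{pmatrix},
\]
with trace $\tau=1-\alpha$ and determinant $\delta=4a/\alpha-2-2\alpha$. Since $\alpha\ge\sqrt2$, we have $\tau<0$ and $\delta<1$. Its eigenvalues therefore lie inside the unit circle exactly when $1+\tau+\delta=4a/\alpha-3\alpha>0$. This inequality reads $\gamma^2>\frac{3}{4a}-\frac14$, and it implies $\rho^2>0$. The two remaining multipliers are $1$, for the phase, and $0$, for the annihilated mode. This settles the case $L=4$.

\step{General perturbations.} We use the Bloch decomposition, as in Ref.~\cite{gade}. Let $F$ be the lattice map and let $(Sx)(j)=x(j+1)$. The map $SF^2$ sends the wave of phase $\phi$ to the wave of phase $\phi+\beta$, where
\[
\beta=\pi/2-2\arctan2\gamma .
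\]
Its derivative preserves the mutually orthogonal spaces
\[
\{v:\ v(j+4)=e^{4\I k}v(j)\},\qquad k\in(2\pi/L)\mathbb Z,\quad-\pi/4<k\le\pi/4 .
\]
On each of them it acts by a $4\times4$ matrix $G(\phi,k,\gamma)$ that does not depend on $L$. We study products of these matrices along $\phi,\phi+\beta,\dots$, for all real $|k|\le\pi/4$.

\step{The one-way limit.} Let $\gamma=1/2$. Then $\beta=0$, and
\[
\tau^2=3-2\sqrt2,\qquad \delta=2\sqrt2(a-1)-2\in[0.12,0.546],\qquad \rho^2=1+\delta/\sqrt2 .
\]
With $d_t(j)=2ax_t(j)$, the derivative is tridiagonal:
\begin{eqnarray*}
4(Gv)(j)&=&d_1(j+1)\left[d_0(j+1)v(j+1)+d_0(j)v(j)\right]\\
&&+\,d_1(j)\left[d_0(j)v(j)+d_0(j-1)v(j-1)\right].
\end{eqnarray*}
The upper entries and the lower entries have the same product over four sites, namely $\Pi=4^{-4}\prod_{j=0}^3d_0(j)d_1(j)$. In $\det(w-G)$ only the two cyclic permutations depend on $k$, and they contribute $-2\Pi\cos4k$. For $k=0$ the eigenvalues are the squares of the four multipliers found above. Hence
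\begin{equation}\label{char}
\det(w-G)=P(w)+\kappa,\qquad P(w)=w(w-1)(w^2+bw+\delta^2),
\end{equation}
where $b=2\delta-\tau^2\in(0,1)$ and $\kappa=4\Pi\sin^22k$. Now
\[
\prod_{j=0}^3d_0(j)=(2-4\rho^2\cos^2\phi)(2-4\rho^2\sin^2\phi)
=-2(\rho^4-\delta^2)-2\rho^4\cos4\phi ,
\]
and for $d_1$ the sign of the cosine is reversed. Therefore
\begin{equation}\label{kappa}
\kappa=\frac{\sin^22k}{16}\left[(\rho^4-\delta^2)^2-\rho^8\cos^24\phi\right].
\end{equation}
Since $\delta<0.4\rho^2$, we have $(\rho^4-\delta^2)^2>0.7\rho^8$. Writing $\langle\cdot\rangle$ for the mean over $\phi$, we obtain
\begin{equation}\label{kbounds}
\langle\kappa\rangle\ge\frac{\sin^22k}{80},\qquad
|\kappa|\le\frac{(1+\sqrt2\,\delta-\delta^2/2)^2}{16}<0.165 .
\end{equation}

We claim that $|P(w)|>|\kappa|$ on the circle $|w|=0.8$. Put $c=\cos\arg w$, $r_\pm=0.8\pm1.25\delta^2$ and $Z=w+b+\delta^2/w$. Then $\mathrm{Re}\,Z=r_+c+b$, and
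\[
|P|=0.64\sqrt{1.64-1.6c}\;|Z|,\qquad |Z|^2=4\delta^2c^2+2r_+bc+b^2+r_-^2 .
\]
There are three cases.
\begin{itemize}
\item If $c\ge0.9$, then $|Z|\ge0.9r_++b\ge\frac12(1+\sqrt2\delta)^2$. So $|P|\ge0.064(1+\sqrt2\delta)^2>|\kappa|$.
\item If $0\le c\le0.9$, then $|Z|\ge\max(b,r_-)\ge0.6$, as one sees by separating $\delta\le0.4$ from $\delta\ge0.4$. So $|P|>0.17$.
\item If $c\le0$, minimizing over all real $c$ gives $|Z|\ge r_-\sqrt{1-b^2/(4\delta^2)}\ge0.427\times0.53$. So $|P|>0.18$.
\end{itemize}
The roots of $P$ are $0$, $1$ and a complex pair of modulus $\delta$. By Rouch\'e's theorem, $G$ has three eigenvalues in $|w|<0.8$. The fourth one, $w_+$, is real and larger than $0.8$, because $P(0.8)+\kappa<0$. For $w\ge0.8$ we have $P''\ge12w^2-6w-2>0$. Convexity gives $-\kappa=P(w_+)\ge P'(1)(w_+-1)$, so that $\log w_+\le-\kappa/P'(1)$. By Eq.~(\ref{kbounds}) there is $c_0>0$ with
\begin{equation}\label{mean}
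\langle\log w_+\rangle\le-c_0k^2\qquad(|k|\le\pi/4).
\end{equation}

\step{Slightly weaker advection.} The spectral gap at $|w|=0.8$ gives a dominated splitting, which persists by the usual graph transform~\cite{hps}. Indeed, a fixed power of $G$ strictly contracts a cone about the leading eigenvector. The corresponding product of matrices does the same for $\gamma$ near $1/2$ and $k$ in a complex neighborhood of $[-\pi/4,\pi/4]$. We obtain an invariant line, continuous in $(\phi,k,\gamma)$ and analytic in $k$, and an invariant complement on which products of $T$ matrices are $O(0.8^T)$.

For real $k$, let $\chi(\phi,k,\gamma)$ be the logarithm of the Euclidean stretching of this line by $G$. Complex conjugation shows that $\chi$ is even in $k$. For $k=0$ the line is tangent to the circle of waves, which is rotated rigidly, so $\chi=0$. By Cauchy's estimates $\partial_k^2\chi$ is jointly continuous. Thus $\chi/k^2$ extends to a continuous function of $(\phi,k,\gamma)$, and for $\gamma=1/2$ we have $\chi=\log w_+$.

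For $\gamma$ slightly below $1/2$, $\beta$ is small and positive. The average of $\chi/k^2$ over $\lceil2\pi/\beta\rceil$ consecutive phases is then a Riemann sum. As $\gamma\to1/2$ it converges to $\langle\log w_+\rangle/k^2$, uniformly in $k$ and in the initial phase. By Eq.~(\ref{mean}), there are $\gamma_0<1/2$ and $c_1>0$ such that for $\gamma_0<\gamma<1/2$ every product of $T$ consecutive matrices has norm at most $C(\gamma)e^{-c_1k^2T}$. None of these constants involves $L$.

All directions transverse to the circle of waves are therefore uniformly contracted, while the circle itself is rotated. Such a circle attracts a neighborhood exponentially, with asymptotic phase~\cite{hps}. \hfill$\Box$

\medskip
The endpoint $\gamma=1/2$ must be excluded. There Eq.~(\ref{kappa}) gives $\kappa<0$ for some phases, and those waves are unstable when $L>4$. Slightly weaker advection makes the phase drift, and only the average of $\kappa$ matters.

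\section*{3. Opening periodic windows near any advection field}

In this Section the diffusion is weak and the advection may vary from site to site. Let $c_t=f^t(0)$, $D_1=1$ and $D_t=f'(c_1)\cdots f'(c_{t-1})$. We call $a<2$ {\it typical} if it has the following two properties.
\begin{itemize}
\item[(T1)] The limit $\lambda=\lim t^{-1}\log|D_t|$ exists and is positive.
\item[(T2)] For some $p\ge1$, the map $g=f^p$ sends a closed interval $X$, with $0$ in its interior, onto itself. Every subinterval of $X$ is mapped onto $X$ by some iterate of $g$, and is visited by the sequence $g^t(0)$ with a positive asymptotic frequency.
\end{itemize}
The parameters for which $f$ has no stable cycle form a set of positive measure~\cite{jakobson}, and almost all of them are typical. Indeed, Avila and Moreira~\cite{am1,am2} proved that almost every such map is finitely renormalizable and satisfies (T1), and that its critical orbit is equidistributed for the absolutely continuous invariant measure. The support of this measure is a cycle of intervals, and $X$ is the central one. The covering property holds because $g|_X$ is conjugate to a tent map of slope larger than $\sqrt2$~\cite{melo}.

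Distances between patterns, and between fields, are taken in the maximum norm.

\medskip\noindent{\bf Theorem 2.} {\it Let $a$ be typical and let $q\ge3$ be an integer. There are $\nu,\eps_0>0$, depending only on $a$ and $q$, such that the following holds for $0<\eps<\eps_0$ and every multiple $L$ of $q$.

(a) Within distance $\eps^{1+\nu}$ of any field $\bar\gamma\in[-\eps,\eps]^L$ there is a field $\gamma$, homogeneous if $\bar\gamma$ is, with this property. Every field within $\eps^4$ of $\gamma$ lies in $[-\eps,\eps]^L$ and has a periodic orbit of period $n\le2\lambda^{-1}\log(1/\eps)$. The orbit attracts all patterns within $\eps^4$ of it, and all its ordinary and co-moving Lyapunov exponents are at most $-\lambda/(2q)$.

(b) For homogeneous advection these orbits are traveling waves, with $x_t(j+1)=x_{t+n/q}(j)$. The window of such a wave, meaning the maximal interval of $\gamma$ over which it continues as a linearly stable wave, has length between $\eps^4$ and $\eps^{1+\nu}$. At least $\eps^{-\nu}$ of these windows are pairwise disjoint.}

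\medskip
Taking $q=L$ covers every lattice with $L\ge3$. Taking $q=4$ covers all multiples of four with the same constants.

The mechanism is the following. The advection steers each site onto the critical point once per period, which erases any perturbation of that site. During one period a perturbation grows by about $1/\eps$. It can escape erasure by hopping to a neighbor, at the cost of a factor $\eps$. But if neighbors are out of phase by a fraction $1/q$ of the period, it gains on average at most about $\eps^{-(1-1/q)}$ per hop, and so it decays. Barreto {\it et al.}~\cite{barreto} conjectured that finding windows requires, in general, as many parameters as there are positive Lyapunov exponents. Here the $L$ values $\gamma_j$ play this role, and in the homogeneous case symmetry reduces them to one.

We need two facts about $f$. Note that $|f'|\le4$ on a neighborhood of $[-1,1]$.
\begin{itemize}
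\item[(F1)] There is $C_0$ such that $f^m(J)=X$ for every interval $J\subset X$ and every multiple $m$ of $p$ with $m\ge C_0(1+|\log|J||)$.
\item[(F2)] If $f^m(y)=0$, then $|(f^m)'(y)|\ge\frac12\min_{1\le t\le m}|c_t|$.
\end{itemize}
For (F1), note that (T1) implies the Collet--Eckmann condition. By Ref.~\cite{prs} there are then $r>0$ and $\Lambda>1$ such that, for any disc of radius $r$ centered on the Julia set, the components of its preimage under $f^m$ have diameter at most $\Lambda^{-m}$. The Julia set contains $[-1,1]$. So $J$ reaches length $r$ in $O(1+|\log|J||)$ steps, and by (T2) and compactness it covers $X$ a bounded number of steps later. For (F2), the disc $|z|<\min_{1\le t\le m}|c_t|$ contains no critical value of $f^m$. The inverse branch sending $0$ to $y$ is holomorphic there and bounded by $2$, and Cauchy's estimate applies.

The effect on the critical orbit of a neighbor that starts at $w$ is measured by
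\[
H(w)=\sum_{t\ge1}\frac{f^t(w)}{D_t}.
\]
This is a variant of the transversality sum of one-dimensional dynamics~\cite{tsujii}. By (T1) it is continuous on $[-1,1]$. Advection transfers weight from one neighbor to the other, so it is useful only if the two have different effects. The next lemma ensures this.

\medskip\noindent{\bf Lemma.} {\it For each $\theta>0$ there is $\Delta>0$ such that, for all large $T$, some multiple $l$ of $p$ in $[T,(1+\theta)T]$ satisfies $|H(c_l)-H(c_{(q-1)l})|\ge\Delta$.}

\step{Proof.} We first show that $H$ is not constant on $X$. Take an interior point $w_0$ of $X$ with $g(w_0)=0$. Since $0$ is not periodic, $g'(w_0)\ne0$. Thus $g(\tilde w)=-g(w)$ defines an algebraic function $\tilde w(w)$ near $w_0$, with $\tilde w(w_0)=w_0$. The orbits of $w$ and $\tilde w$ merge at time $p+1$, so
\[
H(w)-H(\tilde w)=Q(w)-Q(\tilde w),\qquad Q=\sum_{t=1}^pf^t/D_t .
\]
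The polynomial $Q$ equals $g/D_p$ plus terms of lower degree. On continuing $\tilde w$ analytically to $w\to\infty$, we find $Q(\tilde w)/Q(w)\to-1$. So the difference does not vanish identically.

Now put $b=q-1\ge2$ and suppose that the lemma fails. Then, along a sequence $T_i\to\infty$, the difference $H(c_l)-H(c_{bl})$ tends to zero uniformly over the multiples $l$ of $p$ in $[T_i,(1+\theta)T_i]$. Let $Y$ be the set of $y\in X$ for which some $x\in X$ satisfies
\begin{equation}\label{decim}
H(g^t(x))=H(g^{bt}(y))\qquad\mbox{for all }t\ge0 .
\end{equation}
The set $Y$ is closed and $g^b(Y)\subset Y$. It contains all limit points of sequences $c_{bl_i}$, where $l_i$ is a multiple of $p$ in $[T_i,(1+\theta/2)T_i]$. By (T2), every point of $X$ is a limit of points $c_{bl_i+ps_i}$ with such $l_i$ and $0\le s_i<b$. Hence the closed sets $Y,g(Y),\dots,g^{b-1}(Y)$ cover $X$. One of them contains an interval, so $g^{bM}(Y)=X$ for large $M$, and $Y=X$. By iteration, for every $M$ and every $y\in X$, Eq.~(\ref{decim}) can be solved for $x$ with $b^M$ in place of $b$.

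Choose $K>4^p$ closed subintervals of $X$ with disjoint images under $H$. Choose $M$ so that $g^{b^M}$ maps each of them onto $X$. For every $d$, all $K^d$ itineraries of length $d$ through these intervals are realized by orbits of $g^{b^M}$. The corresponding $K^d$ points $x$ are separated from one another, within $d$ iterates of $g$, by a distance independent of $d$. Since $|g'|\le4^p$, they are at least a constant times $4^{-pd}$ apart. This is impossible for large $d$. \hfill$\Box$

\step{Proof of Theorem 2.} We fix $\theta>0$, small in terms of $a$ and $q$, and put $\nu=\theta/2$. Then we take $\eps$ small. The letter $C$ denotes constants depending only on $a$ and $q$, and all estimates are uniform in $L$ and in the field. Put $n_0=\lambda^{-1}\log(1/\eps)$. By (T1),
\begin{equation}\label{growth}
|D_t|=e^{\lambda t}\eps^{o(1)},\qquad |c_t|=\frac{|D_{t+1}|}{2a|D_t|}\ge\eps^{o(1)}\qquad(1\le t\le2n_0).
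\end{equation}
By (T2), choose a multiple $N$ of $p$ in $[(1-2\theta)n_0,(1-\theta)n_0]$ with $c_N$ in the middle third of $X$. By the Lemma, choose a multiple $l$ of $p$ such that $n=ql$ satisfies
\[
(1+5C_0\lambda\theta)n_0\le n\le(1+C\theta)n_0
\]
and $|H(c_l)-H(c_{n-l})|\ge\Delta$. The affine function
\[
h(\gamma)=\frac{\eps-\gamma}{2}H(c_l)+\frac{\eps+\gamma}{2}H(c_{n-l})-\eps H(0)
\]
then has slope $|h'|\ge\Delta/2$, and $|h|\le C\eps$ on $[-\eps,\eps]$. Put $\varrho=\eps^{1+3\theta/4}$. After moving $\bar\gamma$ by at most $2\varrho$, we may assume $|\bar\gamma_j|\le\eps-2\varrho$.

\step{Reference orbits.} Let $|y-1|\le C\eps$. For $t\le N$ we have
\begin{equation}\label{dist}
|f^{t-1}(y)-c_t|\le C\eps|D_t|,\qquad
\frac{(f^{t-1})'(y)}{D_t}=1+O\big(\eps^{1-o(1)}e^{\lambda t}\big)=1+o(1).
\end{equation}
This follows by induction from Eq.~(\ref{growth}), the mean value theorem and the identity $f'(x)/f'(c_s)=1+(x-c_s)/c_s$, because $e^{\lambda N}\le\eps^{\theta-1}$.

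Consider the interval of radius $\eps^{1+\theta}$ about $1+h(\bar\gamma_j)$. By Eq.~(\ref{dist}), $f^{N-1}$ maps it to a subinterval of $X$ of length at least $\eps^{4\theta}$. By (F1), that subinterval covers $X$ after $n-N$ further steps. So for each site $j$ there is an orbit $y_t=f^{t-1}(y_1)$, $1\le t\le n$, with
\begin{equation}\label{ref}
|y_1-1-h(\bar\gamma_j)|\le\eps^{1+\theta},\qquad y_n=0 .
\end{equation}
We set $y_0=0$, and omit the site index when no confusion can arise. If $\bar\gamma$ is homogeneous, we use the same orbit at all sites.

Put $E_t=(f^{t-1})'(y_1)$. Then
\begin{equation}\label{Et}
\eps^{C\theta}\le|E_t|e^{-\lambda t}\le\eps^{-C\theta}\qquad(1\le t\le n).
\end{equation}
For $t\le N$ this follows from Eq.~(\ref{dist}). For $t>N$, (F2) and $|f'|\le4$ give
\[
4^{n-N}\ge\left|\frac{E_t}{E_N}\right|
=\left|\frac{(f^{n-N})'(y_N)}{(f^{n-t})'(y_t)}\right|\ge\eps^{o(1)}4^{-(n-N)},
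\]
and $n-N\le C\theta n_0$. It also follows that $|y_t|\ge\eps^{C\theta}$ for $0<t<n$, and that $\sum_{t=1}^n|E_t|^{-1}\le C$.

\step{Closing the orbits.} We look for a solution $x_t(j)=u_{t+jl}(j)$, where the index of $u$ is taken modulo $n$. This is consistent because $q$ divides $L$. Equation~(\ref{model}) becomes $u_s=f(u_{s-1})+\eta_s$, with
\[
\eta_s(j)=\frac{\eps-\gamma_j}{2}f(u_{s-1+l}(j+1))
+\frac{\eps+\gamma_j}{2}f(u_{s-1+n-l}(j-1))-\eps f(u_{s-1}(j)).
\]
Write $u_t=y_t+\xi_t$, so that $\xi_n=\xi_0$, and put $\zeta_s=\eta_s-a\xi_{s-1}^2$. The equations are $\xi_1=1-y_1+\zeta_1$ and $\xi_s=f'(y_{s-1})\xi_{s-1}+\zeta_s$ for $2\le s\le n$. Solved backwards in time, they are equivalent to
\begin{eqnarray}
\xi_t&=&E_t\Big(\frac{\xi_0}{E_n}-\sum_{s=t+1}^n\frac{\zeta_s}{E_s}\Big)\qquad(0<t<n),\label{back}\\
y_1-1&=&\sum_{s=1}^n\frac{\zeta_s}{E_s}-\frac{\xi_0}{E_n}.\label{tune}
\end{eqnarray}

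Suppose that all $|\xi_t(j)|\le\eps^{3/4}$ and all $|\gamma_j|\le\eps$. Then $|\zeta_s|\le C\eps$. By Eq.~(\ref{Et}), the right side of Eq.~(\ref{back}) is at most $\eps^{-C\theta}(|\xi_0|+\eps)$ in modulus. We claim that the right side of Eq.~(\ref{tune}) equals $h(\gamma_j)+R_j$, with
\begin{equation}\label{rem}
|R_j|\le\eps^{1+1/(4q)} .
\end{equation}
Indeed, the terms $a\xi_{s-1}^2$ and $\xi_0/E_n$ contribute $O(\eps^{3/2})$. The terms with $s>n_0/(3q)$ contribute at most $\eps^{1+1/(3q)-C\theta}$, both in Eq.~(\ref{tune}) and in the series defining $h$. For $s\le n_0/(3q)$, the three indices of $u$ in $\eta_s$ are at most $(1-\frac1{2q})n_0\le N$. At these indices Eq.~(\ref{dist}) gives $|u_t-c_t|\le\eps^{1/(2q)-o(1)}$, and it also gives $E_s/D_s=1+O(\eps^{1/2})$. Replacing $u_t$ by $c_t$ and $E_s$ by $D_s$ turns $\eta_s/E_s$ into the $s$-th term of the series for $h(\gamma_j)$, with total error $\eps^{1+1/(2q)-o(1)}$. This proves Eq.~(\ref{rem}).

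Now impose $\xi_0=0$, and rewrite Eq.~(\ref{tune}) as
\begin{equation}\label{gam}
\gamma_j=\bar\gamma_j+\big[y_1(j)-1-h(\bar\gamma_j)-R_j\big]/h' .
\end{equation}
By Eqs.~(\ref{ref}) and (\ref{rem}), the last term is at most $4\eps^{1+\theta}/\Delta\le\varrho$ in modulus. So the right sides of Eqs.~(\ref{back}) and (\ref{gam}) define a continuous map of the box
\[
|\xi_t(j)|\le\eps^{3/4},\qquad|\gamma_j-\bar\gamma_j|\le\varrho
\]
into itself. Brouwer's theorem gives a fixed point. This is a field $\gamma$ together with an orbit of period $n$ on which $u_n(j)=0$ for every $j$. If $\bar\gamma$ is homogeneous, we apply Brouwer's theorem to the site-independent part of the box, and obtain a homogeneous field and a traveling wave.

\step{Absolute stability.} At time $t$, site $j$ has the phase $s\in\{1,\dots,n\}$ given by $s\equiv t+jl\pmod n$. We assign it the weight
\[
W_s(j)=|E_s(j)|\,e^{\lambda s/q}
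\]
and measure perturbations by $\max_j|v(j)|/W_s(j)$. We bound the weighted row sums of the Jacobian.

For $s<n$, the weighted diagonal entry is at most
\[
|f'(u_s)|\,W_s/W_{s+1}=|u_s/y_s|\,e^{-\lambda/q}=e^{-\lambda/q}+o(1).
\]
For $s=n$ it vanishes, since $f'(0)=0$. An off-diagonal entry leads from a phase $s'$ to a phase $s''$ with $s'-s''\equiv-1\pm l\pmod n$. Both lie in $\{1,\dots,n\}$, so $s'-s''<n-l$. By Eq.~(\ref{Et}), the two weighted off-diagonal entries of a row add up to at most
\[
\eps^{1-C\theta}e^{\lambda(1+1/q)(n-l)}\le\eps^{1/q^2-C\theta}=o(1).
\]
Thus all weighted row sums of absolute values are at most $e^{-\lambda/q}+o(1)$.

By Eq.~(\ref{Et}) and $q\ge3$, we can rescale the weights to lie in $[\eps^{3/2},1]$. Consider the tube of weighted radius $\eps^2$ about the orbit, and any field within $\eps^4$ of $\gamma$. In the tube the entries of the Jacobian change by $O(\eps^2)$, so the weighted row sums change by $O(\eps^{1/2})$ and stay below $e^{-\lambda/(2q)}$. The change of field displaces the image of the center by $O(\eps^{5/2})$ in the weighted norm. Hence the dynamics maps the tube into itself and contracts it.

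There is therefore a unique orbit of period $n$ in the tube. It lies within weighted distance $O(\eps^{5/2})$ of the center, and so it attracts all patterns within $\eps^4$ of it. For homogeneous fields it is a traveling wave, by uniqueness. Our bound concerns the absolute values of the entries, so it survives restriction of the Jacobians to any moving block of sites. Every product of $T$ Jacobians, restricted or not, thus has norm at most $\eps^{-3/2}e^{-\lambda T/(2q)}$. This proves (a).

\step{Separating the windows.} Continue one of the waves just constructed, through linearly stable waves, to a homogeneous advection $\gamma'$. Write it again as $u_t=y_t+\xi_t$, where $\xi_0$ need no longer vanish.

By Eq.~(\ref{symbol}), all eigenvalues of the coupling have modulus at least $1-2\eps$. The determinant of the Jacobian over one period has modulus less than one. Hence
\[
\prod_{t=0}^{n-1}|f'(u_t)|\le(1-2\eps)^{-n}\le2 .
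\]
As long as all $|\xi_t|\le\eps^{3/4}$, this product equals $2a|\xi_0E_n|(1+o(1))$, so $|\xi_0|\le\eps^{1-C\theta}$. Equation~(\ref{back}) then improves the bound to $|\xi_t|\le\eps^{1-C\theta}$ for all $t$. By continuity, the bound $\eps^{3/4}$ is never reached, and Eqs.~(\ref{tune}) and (\ref{rem}) hold throughout the window. They give
\[
|\gamma'-\gamma|\le4\eps^{1+1/(4q)}/\Delta\le\varrho .
\]
The whole window therefore lies within $4\varrho=o(\eps^{1+\nu})$ of the original $\bar\gamma$. Letting $\bar\gamma$ run over a grid of spacing $\eps^{1+\nu}$ in $[-\eps,\eps]$ gives at least $\eps^{-\nu}$ disjoint windows. By (a), each has length at least $\eps^4$. \hfill$\Box$

\section*{4. Conclusions}

We have shown that the periodicity induced by advection, observed by Lind and Gallas~\cite{source}, is a general property of the diffusive-advective logistic lattice at weak diffusion. For almost every chaotic local map, the number of narrow windows with absolutely stable periodic waves grows at least as a power of $1/\eps$. On the scale $\eps$ of admissible advection, the windows become dense. At most one of the disjoint windows contains $\gamma=0$, so the waves in all the others owe their stability to advection.

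Inhomogeneity does not prevent the effect. Any field, however disordered, can be adjusted by a relative amount $\eps^\nu$ so that the lattice acquires an absolutely stable periodic orbit, with a rate of attraction that does not depend on the size.

At the parameters of the original simulations, $a=1.9$, $\eps=0.5$ and $L=100$, an interval of advection strengths supports an attracting circle of exact waves. These waves have a neutral phase, so their stability is orbital rather than absolute. For four sites both ends of the transition are established: every orbit synchronizes onto the dynamics of the local map for $|\gamma|\le0.08$, and the waves are stable for $0.381\le|\gamma|\le0.5$.

Some questions remain open. The constants $\nu$ and $\eps_0$ are not explicit, and neither is $\gamma_0$ for $L>4$. Our attractors may coexist with others, and we have not identified them with those reached from random initial conditions in Ref.~\cite{source}. Nor have we proved that large lattices are chaotic between the windows.

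\end{document}
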